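\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\RM}{\mathcal{RM}}
\newcommand{\z}{\mathbf 0}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
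\newtheorem{remark}[lemma]{Remark}
\newtheorem{hypothesis}[lemma]{Hypothesis}

\begin{document}
\title{Binary $2$-Neighbour-Transitive and Completely Transitive Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hawtin and Praeger characterised the binary $2$-neighbour-transitive codes of minimum distance at least $5$ by their minimal subcodes. We describe the codes themselves. Each is linear, or is one of five exceptional codes, or comes from one of two constructions, and we find exactly which lengths admit a non-linear example. We then finish the classification of binary completely transitive codes of minimum distance at least $5$ begun by Bailey and Hawtin. We also show that the binary code of the Hermitian unital of odd order $r$ has minimum distance $r+1$, which settles the case left undecided in the theorem of Hawtin and Praeger.
\end{abstract}

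\section{Introduction}

In this paper a \emph{code} of length $m$ is a set $C$ of at least two vertices of the binary Hamming graph $H(m,2)$. We write $\delta$ for its minimum distance, $C_i$ for the set of vertices at distance $i$ from $C$, and $\rho$ for the \emph{covering radius}, the largest $i$ with $C_i\neq\emptyset$. The group $\Aut(C)$ consists of all automorphisms of $H(m,2)$ preserving $C$.

\begin{definition}
A code $C$ is \emph{$2$-neighbour-transitive} if $C$, $C_1$ and $C_2$ are orbits of $\Aut(C)$. It is \emph{completely transitive} if all of $C,C_1,\ldots,C_\rho$ are orbits of $\Aut(C)$.
\end{definition}

Hawtin and Praeger \cite[Theorem~1.2]{HP} proved that a $2$-neighbour-transitive code with $\delta\geq5$ is a repetition code, or one of three codes related to the Hadamard matrix of order $12$, or a union of cosets of a linear code from a certain table. Their theorem does not say which unions of cosets occur. Our main result does, in terms of the following constructions. Here $M$ is the set of entries, $V=\F_2^M$ is the vertex set, and $T_U$ is the group of translations of $V$ by the elements of a subspace $U$.

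\begin{definition}\label{types}
\begin{enumerate}
\item Let $q=2^k$ and $t\geq3$, with $d=\gcd(t,q-1)>1$. Let $M$ be the point set of $\PG_{t-1}(q)$, let $S=\PSL_t(q)$, let $Z$ be a Singer cycle of $\PGL_t(q)$, and let $N$ be the normaliser of $Z$ in $\PGaL_t(q)$. Let $E\cong\F_2^d$ be the space of vectors constant on each of the $d$ orbits of $Z\cap S$. Choose $A\leq T_E\rtimes N$ and let $D\subseteq E$ be the $A$-orbit of $\z$. Choose a subspace $W$ of $V$ that is invariant under $S$ and under the image of $A$ in $N$, and contains $\alpha+\alpha^s$ for all $\alpha\in D$, $s\in S$. The code $W+D$ is of \emph{projective type}.
\item Let $M=\F_2^t$, with translation group $T$. Choose $G\leq\GL_t(2)$, a $(T\rtimes G)$-submodule $W$ of $V$, and a map $c:G\to\Fix_{V/W}(T)$ with $c(gh)=c(g)^h+c(h)$, such that the subgroup $G_0=\{g\mid c(g)=0\}$ is transitive on $M\setminus\{0\}$. The union of the cosets $c(g)$, for $g\in G$, is a code of \emph{affine type}.
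\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $C$ be a code in $H(m,2)$ with $\z\in C$ and $\delta\geq5$. Then $C$ is $2$-neighbour-transitive if and only if it is equivalent to one of the following:
\begin{enumerate}
\item a linear code invariant under a $2$-homogeneous group of permutations of $M$;
\item the Hadamard $(12,24,6)$ code, the punctured Hadamard $(11,24,5)$ code or its even weight subcode, or the punctured Nordstrom--Robinson $(15,256,5)$ code or its even weight subcode;
\item a code of projective type;
\item a code of affine type.
\end{enumerate}
Moreover, a non-linear such code of length $m$ exists if and only if $m\in\{11,12,15\}$, or $m=2^t$ with $t$ composite, or $m=(q^t-1)/(q-1)$ with $q$ a power of $2$ and $\gcd(t,q-1)>1$.
\end{theorem}

\begin{remark}
The theorem is a parametrisation: we do not enumerate the submodules in parts 1, 3 and 4, or the cocycles in part 4. The extended quadratic residue $[18,9,6]$ code, which admits $\PSL_2(17)$, falls under part 1 but is missing from \cite[Table~1]{HP}. We therefore work directly from the list of groups in \cite{Mortimer}.
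\end{remark}

Bailey and Hawtin \cite{BH} used \cite{HP} to classify the completely transitive codes with $\delta\geq5$ for some of the groups that can act on $M$. They found thirteen codes, and left open the affine groups of degree $2^t$, the symplectic groups, and the groups $\PSL_t(2^k)$ other than $\PSL_3(4)$. We complete the classification. Let $\K_t$ be the linear code formed by the sets of points of $\PG_{t-1}(4)$ that meet the complement of every hyperplane evenly.

\begin{theorem}\label{CT}
A code in $H(m,2)$ with $\delta\geq5$ is completely transitive if and only if it is equivalent to one of the following:
\begin{enumerate}
\item the repetition code;
\item one of the thirteen codes of \cite[Table~2]{BH}, whose parameters are
\begin{gather*}
(11,24,5),\ (12,24,6),\ (15,256,5),\ (21,3\cdot2^{10},5),\ [21,10,5],\ [21,11,5],\ [21,12,5],\\
[22,11,6],\ [22,11,7],\ [22,12,6],\ [23,11,8],\ [23,12,7],\ [24,12,8];
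\end{gather*}
\item the Nordstrom--Robinson $(16,256,6)$ code;
\item $\K_t$ with $t\geq4$, which has $m=(4^t-1)/3$, dimension $m-t^2$, $\delta=5$ and $\rho=t$.
\end{enumerate}
\end{theorem}

Line 9 of \cite[Table~1]{HP} is the code of the Hermitian unital of order $r\equiv1\pmod4$. Whether it has $\delta\geq5$, and so belongs in the table, is posed as a problem in \cite[Remark~1.3]{HP} and again in \cite[Section~5.5.3]{survey}. It always does.

\begin{theorem}\label{unital}
For every odd prime power $r$, the binary code spanned by the blocks of the Hermitian unital of order $r$ has minimum distance $r+1$.
\end{theorem}

The study of $2$-neighbour-transitive codes began in \cite{GGHP,GHP}; see \cite{survey} for a survey and \cite{Hawtin} for larger alphabets. Treating the translation subcode as a block of imprimitivity is the method of \cite{GHP,HP}, and comparing two socles is the method of \cite{GGHP,BH}. The non-linear codes of length $21$ in \cite{BH} are the first cases of our projective type. Complete transitivity of the Nordstrom--Robinson codes was proved in \cite{GP}. The coset graph of $\K_t$ is the Hermitian forms graph over $\F_4$, whose distance-transitivity is classical \cite[Section~9.5]{BCN}. Thus the new content of Theorem~\ref{CT} is that the list is complete. Like the earlier work, Theorems~\ref{main} and~\ref{CT} depend on the classification of finite simple groups.

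Section~\ref{prelim} collects the results we quote. Section~\ref{socles} shows that, with one exception, $\Aut(C)$ and a codeword stabiliser induce groups on $M$ with the same socle. Theorems~\ref{main}, \ref{CT} and~\ref{unital} are proved in Sections~\ref{nonlin}, \ref{ctsec} and~\ref{unitalsec}, respectively.

\section{Notation and preliminaries}\label{prelim}

We regard vertices as vectors, as functions $M\to\F_2$, or as subsets of $M$, as convenient. The all-ones vector is $\mathbf1$, and $Y=\{\z,\mathbf1\}$. Duals are taken for the standard inner product, and $\langle C\rangle$ is the span of $C$. For $M=\F_2^t$, the Reed--Muller code $\RM(i)$ consists of the functions of degree at most $i$. The \emph{derivative} of a function $u$ in the direction $a$ is $x\mapsto u(x+a)+u(x)$. If $u$ has degree $i\geq1$, then all its derivatives have degree at most $i-1$, and some derivative has degree exactly $i-1$.

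\subsection{Automorphisms and the kernel of a code}

Let $\z\in C$ and $X=\Aut(C)$. Each element of $X$ has the form $\alpha\mapsto\alpha^\sigma+v$, with $\sigma$ a permutation of $M$ and $v\in C$. Throughout, $H$ is the group of all $\sigma$ that occur, $H_0=X_{\z}$ is the subgroup of those that occur with $v=\z$, and
\[W=\{v\in V\mid C+v=C\}\]
is the \emph{kernel} of $C$. We write $C/W$ for the set of cosets of $W$ in $C$. If $|C/W|\leq2$ then $C$ is linear, and so $C=W$.

If $\delta\geq5$, then a vertex within distance $2$ of $C$ has a unique nearest codeword. It follows that $C$ is $2$-neighbour-transitive if and only if $X$ is transitive on $C$ and $H_0$ is $2$-homogeneous on $M$. Likewise, if $C$ is completely transitive and $\delta\geq7$, then $H_0$ is $3$-homogeneous (see \cite[Proposition~2.5]{GGHP}).

\begin{lemma}\label{basic}
Suppose that $X$ is transitive on $C$.
\begin{enumerate}
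\item $W$ and $\langle C\rangle$ are $H$-invariant, and $H\cong X/T_W$ acts transitively on $C/W$, the stabiliser of $W$ being $H_0$.
\item Let $R\leq H_0$ be normal in $H$. Then $R$ fixes every coset in $C/W$, and acts trivially on $\langle C\rangle/W$ and on $W^\perp/\langle C\rangle^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $X\to H$ is $T_W$, whose orbits on $C$ are the cosets of $W$. If $\alpha\mapsto\alpha^\sigma+v$ lies in $X$, then $C^\sigma=C+v\subseteq\langle C\rangle$. Part 1 follows. A normal subgroup fixing one point of a transitive action fixes every point, and $H_0$ acts on $C/W$ as it does on $V/W$. This gives part 2, the two modules being dual.
\end{proof}

\subsection{Groups and permutation modules}

The next result combines \cite[Table~1]{Mortimer}, the description of $2$-homogeneous groups in \cite{Kantor}, and the classification of $2$-transitive groups.

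\begin{proposition}\label{list}
Let $G$ be $2$-homogeneous on $M$, with $m\geq10$, and let $V$ have a $G$-submodule other than $0$, $Y$, $Y^\perp$ and $V$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is affine and $2$-transitive, and $m=2^t$;
\item[(b)] $G$ is an affine subgroup of $\mathrm A\GaL_1(m)$ of odd order, and $m\equiv3\pmod4$;
\item[(c)] $M$ is the point set of $\PG_{t-1}(q)$, with $q$ even and $t\geq3$, and either $\soc(G)=\PSL_t(q)$, or $G=A_7$ and $m=15$;
\item[(d)] $m-1$ is an odd prime power, and $\soc(G)$ is $\PSL_2(m-1)$ with $m-1\equiv\pm1\pmod8$, or is $\PSU_3(r)$ or $\mathrm{Ree}(r)'$ with $m=r^3+1$;
\item[(e)] $G=\Sp_{2t}(2)$ and $m=2^{t-1}(2^t\pm1)$, with $t\geq3$;
\item[(f)] $\soc(G)$ is $\mathrm M_{22}$, $\mathrm M_{23}$, $\mathrm M_{24}$, $\mathrm{HS}$ or $\mathrm{Co}_3$, and $m$ is $22$, $23$, $24$, $176$ or $276$, respectively.
\end{enumerate}
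\end{proposition}

In case (d), $G$ has a subgroup of order $m-1$ that fixes one point and is regular on the others. This subgroup may be taken in $\soc(G)$ unless $G=\mathrm{Ree}(3)$, which is the only $2$-homogeneous group of degree $28$ with socle $\PSL_2(8)$.

\begin{proposition}[{\cite[Theorems 5.1, 5.2, 6.2 and Lemma 5.4]{IP}}]\label{minimal}
Let $U$ be an $S$-submodule of $V$ not contained in $Y$.
\begin{enumerate}
\item If $S=\PSL_t(q)$, as in (c), then $U$ contains the span $L$ of the complements of hyperplanes, and $L$ is a non-trivial irreducible module.
\item If $S=\Sp_{2t}(2)$, with $M$ the set of quadratic forms of one type polarising to the symplectic form, then $U$ contains the $(2t+1)$-dimensional span of the functions $Q\mapsto Q(x)$.
\item If $S=\PSL_2(17)$ and $m=18$, then $U$ contains an extended quadratic residue code.
\end{enumerate}
\end{proposition}

\begin{proposition}[Hering; see {\cite[Appendix~1]{Liebeck}}]\label{hering}
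Let $t\geq5$ and let $G\leq\GL_t(2)$ be transitive on non-zero vectors. Then either $G$ is conjugate to a subgroup of $\GaL_1(2^t)$, or $G$ has an irreducible quasisimple normal subgroup $\SL_n(q)$, $\Sp_n(q)$ or $G_2(q)'$ in its natural representation of dimension $n\geq2$, where $q^n=2^t$.
\end{proposition}

\subsection{Earlier classification results}

\begin{theorem}[{\cite[Theorem~1.1]{GGHP}, \cite[Theorem~1.1]{GHP}}]\label{small}
If $C$ is $2$-neighbour-transitive, $\delta\geq5$ and $W\subseteq Y$, then $C$ is equivalent to the repetition code or to one of the three Hadamard codes in Theorem~\ref{main}(2). All four are $2$-neighbour-transitive.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{BH}}]\label{BHthm}
The thirteen codes in Theorem~\ref{CT}(2) are completely transitive. Let $C$ be completely transitive, with $|C|>2$ and $\delta\geq5$, and let $H_0$ be as in (d) or (f), or have socle $\PSL_3(4)$ or $A_7$ as in (c). Exclude the socles $\PSL_2(r)$ of degree $r+1$ with $r<23$. Then $C$ is equivalent to one of the thirteen.
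\end{theorem}

Codes with parameters $(16,256,6)$, $(15,256,5)$ and $(15,128,6)$ are unique up to equivalence (see \cite{Snover} and \cite[p.~74]{MS}). The first two are completely transitive, and the second has $H_0=A_7$ \cite{GP}.

\section{The socles of $H$ and $H_0$}\label{socles}

By Theorem~\ref{small} we may work under the following assumption.

\begin{hypothesis}\label{hyp}
$C$ is $2$-neighbour-transitive, $\z\in C$, $\delta\geq5$ and $W\not\subseteq Y$.
\end{hypothesis}

Under this hypothesis $H$ and $H_0$ are primitive, so their non-trivial normal subgroups are transitive. In particular they act faithfully on $W$. As $|H_0|\geq\binom m2>|\GL_2(2)|$, we have $\dim W\geq3$, and the Griesmer bound gives $m\geq10$. Also $W$ has minimum distance at least $5$, so $W^\perp\not\subseteq Y$. Hence Proposition~\ref{list} applies to both $H$ and $H_0$.

\begin{lemma}\label{fixed}
Let $P\leq H_0$ have odd order. Every $P$-invariant coset of $W$ in $V$ contains a vector fixed by $P$. If $\delta\geq2$, and $P$ is transitive on $M$ or has orbits of lengths $1$ and $m-1$, then $P$ fixes at most two cosets in $C/W$.
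\end{lemma}

\begin{proof}
An invariant coset $\alpha+W$ contains $\sum_{g\in P}\alpha^g$. In the second statement the fixed vectors are among $\z,e,\mathbf1,\mathbf1+e$, where $e$ has weight $1$. At most two of these lie in $C$.
\end{proof}

Inclusions between $2$-homogeneous groups are studied in \cite[Section~4]{GGHP}. We argue directly for the groups that concern us.

\begin{proposition}\label{same}
Assume Hypothesis~\ref{hyp}. Then either $\soc(H)=\soc(H_0)$, or $m=15$, $H=\GL_4(2)$ and $H_0=A_7$.
\end{proposition}

\begin{proof}
Put $S=\soc(H)$ and $S_0=\soc(H_0)$, and suppose that $S\neq S_0$.

Suppose first that both groups are affine, of $p$-power degree. The $p$-group $S_0$ centralises a non-trivial element of $S$. This element lies in $S_0$, since an abelian regular group is its own centraliser. So $S\cap S_0$ is a non-trivial normal subgroup of $H_0$ and is transitive, whence $S=S_0$. Thus the groups are not both affine.

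\emph{Let $m$ be odd.} Then $H$ is not of type (b), as $H_0$ would then be too. Let $H$ be of type (c). If $H_0$ is $2$-transitive, then by \cite[Theorem~I]{CK} it contains $\PSL_t(q)$ or is $A_7<\GL_4(2)$, giving the stated exception. Otherwise $H_0$ has odd order. The stabiliser in $H_0$ of a line is transitive on the $\binom{q+1}2$ pairs of its points, so $q=2$ and $t\geq4$. Then $S_0$ is a Singer cycle of $\GL_t(2)$, whose normaliser has order $mt<\binom m2$, a contradiction. There remains $H=\mathrm M_{23}$ with $H_0=23{:}11$, which is treated below.

\emph{Let $m$ be even.} Within (e) and (f) the degree determines the socle. In (e) we have $m-1=(2^t\mp1)(2^{t-1}\pm1)$, and the two factors have greatest common divisor dividing $3$. So $m-1$ is a prime power only for $m=28$. Comparing degrees, and orders when $m=24$ or $28$, leaves four cases.
\begin{enumerate}
\item[(i)] One group is of type (a) and the other of type (d). Then $r=2^t-1$ is a prime power, hence a prime, so $t\geq5$ and the group of type (d) lies in $\PGL_2(r)$. It cannot be $H$, since $\PGL_2(r)$ has dihedral Sylow $2$-subgroups. If it is $H_0$, then $H_0\cap S=1$ and $\PSL_2(r)$ embeds in $\GL_t(2)$. This is impossible, as a subgroup of order $r$ in $\GL_t(2)$ has normaliser of order $rt<\binom r2$.
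\item[(ii)] Both are of type (d). Then $S_0\leq S$, as $H/S$ is soluble. If $m\neq28$, then $S_0$ contains a Sylow subgroup of $S$ of order $m-1$. Each point is fixed by exactly one such subgroup and $S_0$ is transitive, so $S_0$ contains them all and $S_0=S$. If $m=28$, the possible socles have orders $504$, $6048$ and $9828$, and $\PSU_3(3)$ has no subgroup of index $12$. Again $S_0=S$.
\item[(iii)] $m=28$, $H=\Sp_6(2)$ and $H_0$ is of type (d). Since $13$ does not divide $|H|$, we have $S_0=\PSU_3(3)$ or $\PSL_2(8)$. A Sylow $3$-subgroup $P$ of $H_0$ then has order $27$ and orbits of lengths $1$ and $27$. As $81$ divides $|H|$, the number $|C/W|=|H:H_0|$ is divisible by $3$, and so is the number of cosets fixed by $P$. But $P$ fixes $W$, so this contradicts Lemma~\ref{fixed}.
\item[(iv)] $m=24$, $H=\mathrm M_{24}$ and $S_0=\PSL_2(23)$.
\end{enumerate}
In the two remaining cases, with $m=23$ or $24$, an element of order $23$ acts faithfully on $W$. Hence $\dim W\geq11$ and $|C/W|\leq2^{13}$. However, $|H:H_0|\geq20160$.
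\end{proof}

\section{Non-linear codes}\label{nonlin}

\begin{proposition}\label{reduction}
Assume Hypothesis~\ref{hyp} and let $C$ be non-linear. Then one of the following holds:
\begin{enumerate}
\item $C$ has parameters $(15,256,5)$ or $(15,128,6)$, and $H_0=A_7$;
\item $\soc(H)=\soc(H_0)=\PSL_t(q)$ as in (c), and $C$ is of projective type;
\item $H$ and $H_0$ are as in (a), and $C$ is of affine type.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $H=\GL_4(2)$ and $H_0=A_7$, so that $|C|=8|W|$. By Proposition~\ref{minimal}, $W$ contains the simplex code $L$, of size $16$. The sphere packing bound gives $|W|\leq32$. If $|W|=32$ then $C$ is a $(15,256,5)$ code. Otherwise $W=L$ has even weights. The map sending $x\in X$ to the parity of the weight of $\z^x$ is then a homomorphism that factors through the perfect group $H$. So all codewords have even weight, and $C$ is a $(15,128,6)$ code.

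By Proposition~\ref{same} we may now assume that $H$ and $H_0$ have the same socle $S$. By Lemma~\ref{basic}, $S$ fixes every coset in $C/W$, and $|C/W|=|H:H_0|\geq3$. This excludes (e), (f) and $S=A_7$, where $|H:S|\leq2$. It also excludes $H=H_0=\mathrm{Ree}(3)$. Lemma~\ref{fixed} excludes (b) and the rest of (d).

Let $S=\PSL_t(q)$, so that $H\leq\PGaL_t(q)=SN$, in the notation of Definition~\ref{types}(1). The group $Z\cap S$ has odd order and $d$ orbits on $M$. By Lemma~\ref{fixed}, $d>1$ and every coset in $C/W$ meets $E$. Thus $C=W+D$, where $D=C\cap E$. The group $A=X\cap(T_E\rtimes N)$ preserves $D$. Given $v\in D$, some element of $X$ has the form $\alpha\mapsto\alpha^{sn}+v$ with $s\in S$ and $n\in N$. As $s\in X_{\z}$, the map $\alpha\mapsto\alpha^n+v$ lies in $A$. Hence $D$ is the $A$-orbit of $\z$. The conditions on $W$ hold by Lemma~\ref{basic}.

Finally let $S=T$, $H=T\rtimes G$ and $H_0=T\rtimes G_0$. For $g\in G$, let $c(g)$ be the image of the coset $W$ under $g$, in the action of $H$ on $C/W$. Then $c(gh)=c(g)^h+c(h)$, and the zero set of $c$ is $G_0$, which is transitive on non-zero vectors. As $T$ fixes every coset in $C/W$, the values of $c$ lie in $\Fix_{V/W}(T)$ and exhaust $C/W$.
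\end{proof}

\begin{lemma}\label{converse}
A code of projective or affine type with $\delta\geq5$ is $2$-neighbour-transitive.
\end{lemma}

\begin{proof}
For projective type, $T_W$, $A$ and $S$ all preserve $W+D$. The first two generate a transitive group, while $S$ fixes $\z$ and is $2$-transitive on $M$. For affine type, let $v\in c(g)$. The map $\alpha\mapsto\alpha^g+v$ sends $c(h)$ to $c(hg)$, so it preserves the code, and it sends $\z$ to $v$. The $2$-transitive group $T\rtimes G_0$ preserves the code and fixes $\z$.
\end{proof}

We turn to the possible lengths. The following bound is standard.

\begin{lemma}\label{Lperp}
For $\PG_{t-1}(q)$ with $q$ even and $t\geq3$, the code $L^\perp$ has minimum distance at least $q+1$.
\end{lemma}

\begin{proof}
Let $\z\neq\alpha\in L^\perp$ with $|\alpha|\leq q$. Every hyperplane meets $\alpha$ in a number of points congruent to $|\alpha|$ modulo $2$. Put $\theta_i=(q^i-1)/(q-1)$. Since $q\theta_{t-1}<\theta_t$, some hyperplane misses $\alpha$. Since $q\theta_{t-2}<\theta_{t-1}$, some hyperplane meets $\alpha$ in exactly one point. This is a contradiction.
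\end{proof}

\begin{proposition}\label{exist}
Non-linear $2$-neighbour-transitive codes with $\delta\geq5$ exist for $m=2^t$ with $t$ composite, and for $m=(q^t-1)/(q-1)$ with $q$ even and $d=\gcd(t,q-1)>1$.
\end{proposition}

\begin{proof}
Suppose that $G$ permutes $M$, that $W$ is a $G$-submodule of $V$, and that $\mathcal O$ is a $G$-orbit on $V/W$ of odd size greater than $1$, fixed pointwise by a $2$-transitive subgroup $S$ of $G$. Let $C$ be the union of the cosets in $\mathcal O$. Then $T_W\rtimes G$ is transitive on $C$. For $v\in C$ and $s\in S$ this group contains $\alpha\mapsto\alpha^s+v+v^s$, which fixes $v$. So $C$ is $2$-neighbour-transitive provided that $\delta\geq5$. It is not equivalent to a linear code, since $|C|$ is not a power of $2$.

Let $t=nk$ with $n,k\geq2$, and put $q=2^k$ and $M=\F_q^n$. Take $G=\mathrm{AGL}_n(q)$, $S=\mathrm{ASL}_n(q)$ and $W=\RM(n-1)$. Taking $n$-fold derivatives identifies $\RM(n)/W$ with the space of alternating $n$-linear forms on $M$ over $\F_2$. The forms $\Tr_{\F_q/\F_2}(\lambda\det)$, with $\lambda\neq0$, make up an orbit $\mathcal O$ of size $q-1$ that $S$ fixes pointwise. We have $\delta\geq2^{t-n}\geq8$ unless $n=k=2$. In that case the difference of two codewords is affine or bent, so $\delta\geq6$.

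Now let $q=2^k$ and $d>1$, so that $q\geq4$ and $t\geq3$. Take $G=\PGL_t(q)$ and $S=\PSL_t(q)$. By \cite[Theorem~A]{BS}, the composition factors of $Y^\perp$ over $\overline\F_2$ are the twisted tensor products $\bigotimes_{j=0}^{k-1}(\Lambda^{\lambda_j})^{(2^j)}$ of exterior powers of the dual natural module, where $0\leq\lambda_j\leq t$ and $\sum\lambda_j2^j$ is a multiple of $q-1$ other than $0$ and $t(q-1)$. Write $a=(q-1)/d=\sum a_j2^j$ in binary and take $\lambda_j=ta_j$. This gives the non-trivial one-dimensional factor $\det^{-a}$. Hence $Y^\perp$ has a composition factor $W'/W$ over $\F_2$ on which $S$ acts trivially and $G$ does not. As $|G:S|=d$ is odd, this factor contains a suitable orbit $\mathcal O$.

The module $Y^\perp$ is self-dual and has no non-zero $S$-fixed vector, so $W'\neq Y^\perp$. Proposition~\ref{minimal} gives $L\subseteq(W')^\perp$. Thus $C\subseteq L^\perp$, and $\delta\geq q+1\geq5$ by Lemma~\ref{Lperp}.
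\end{proof}

\begin{lemma}\label{prime}
Assume Hypothesis~\ref{hyp}, with $H$ and $H_0$ as in (a) and $t$ prime. Then $C$ is linear.
\end{lemma}

\begin{proof}
Here $t\geq5$. Use the notation $G$, $G_0$, $c$ from the proof of Proposition~\ref{reduction}, and assume that $G_0\neq G$. By Proposition~\ref{hering}, a transitive linear group is either $\GL_t(2)$ or lies in a conjugate of $\GaL_1(2^t)$. In the latter case it contains the Singer cycle as a normal Hall subgroup, because $t$ is coprime to $2^t-1$. So $G_0$ contains a Singer cycle $Z$. If $G\neq\GL_t(2)$, then $TZ$ is normal in $H$, and Lemmas~\ref{basic} and~\ref{fixed} give $|C/W|\leq2$.

Let $G=\GL_t(2)$. The binary codes invariant under $\mathrm{AGL}_t(2)$ are the Reed--Muller codes \cite{D70}, so $W=\RM(i-1)$ with $2\leq i\leq t-2$. Then $\Fix_{V/W}(T)=\RM(i)/W$ is the $i$-th exterior power of the dual natural module. Its first cohomology group for $\GL_t(2)$ vanishes when $t\geq5$ \cite{Bell}. Thus $c(g)=v+v^g$ for some $v\in\RM(i)/W$, and $Z$ fixes $v$. By Lemma~\ref{fixed}, $v$ is represented by a $Z$-invariant function. Such a function is constant or has degree $t$. Hence $v=0$ and $C=W$.
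\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be $2$-neighbour-transitive. If $C$ is linear then part 1 holds, with the group $H_0$. Otherwise Theorem~\ref{small}, Proposition~\ref{reduction} and the uniqueness results of Section~\ref{prelim} give part 2, 3 or 4.

Conversely, the codes in part 1 are $2$-neighbour-transitive by the criterion preceding Lemma~\ref{basic}, and those in parts 3 and 4 by Lemma~\ref{converse}. In part 2 only the even weight subcode of the $(15,256,5)$ code is not covered by the results quoted. An automorphism of the $(15,256,5)$ code that sends $\z$ to a word of even weight preserves this subcode. These automorphisms are transitive on the subcode and include the $2$-transitive group $A_7$, as required.

The statement on lengths follows from Theorem~\ref{small}, Propositions~\ref{reduction} and~\ref{exist}, and Lemma~\ref{prime}.
\end{proof}

\section{Completely transitive codes}\label{ctsec}

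In this section $C$ is completely transitive and satisfies Hypothesis~\ref{hyp}. We use two general observations.

\begin{lemma}\label{quotient}
Let $K$ be an $H$-submodule of $V$ containing $C$. If $\alpha,\beta\in C_i$, then $\alpha+K$ and $\beta+K$ lie in the same $H$-orbit.
\end{lemma}

\begin{proof}
We have $\beta=\alpha^\sigma+v$ for some $\sigma\in H$ and $v\in C\subseteq K$.
\end{proof}

For $u\in V$ put $\chi_u(\alpha)=(-1)^{\langle u,\alpha\rangle}$ and $\widehat C(u)=\sum_{\alpha\in C}\chi_u(\alpha)$. Let $\Omega=\{u\mid\widehat C(u)\neq0\}$.

\begin{lemma}\label{fourier}
Two elements of $\Omega$ of equal weight lie in the same $H$-orbit.
\end{lemma}

\begin{proof}
The group $X$ permutes the functions $\chi_u$ up to sign, acting on the indices as $H$ does. The indicator function $2^{-m}\sum_u\widehat C(u)\chi_u$ of $C$ is $X$-invariant. So $\Omega$ is a union of $H$-orbits, and for each such orbit $\mathcal O$ the function $\sum_{u\in\mathcal O}\widehat C(u)\chi_u$ is $X$-invariant. These functions are linearly independent and $X$ has $\rho+1$ orbits on $V$. Hence $H$ has at most $\rho+1$ orbits on $\Omega$. By Delsarte's external distance bound \cite{D73}, at least $\rho+1$ different weights, including $0$, occur in $\Omega$.
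\end{proof}

\subsection{Affine groups}

\begin{proposition}\label{affineCT}
If $H_0$ is as in (a), then $C$ is equivalent to the Nordstrom--Robinson code.
\end{proposition}

\begin{proof}
By Proposition~\ref{same}, $H=T\rtimes G$ and $H_0=T\rtimes G_0$, with $t\geq4$. Put $U=W^\perp$ and $U_0=\langle C\rangle^\perp$. Then $U_0\subseteq\Omega\subseteq U$, and $\widehat C$ is constant on cosets of $U_0$. By Lemma~\ref{basic}, all derivatives of elements of $U$ lie in $U_0$.

\emph{Step 1: $\RM(1)\subseteq U_0\subseteq U\subseteq\RM(2)$.}
Since $W$ has no words of weight $4$, we have $U\not\subseteq\RM(1)$. Taking derivatives shows that $U_0$ contains $\mathbf1$ and a function of degree $1$. As $G$ is irreducible, $\RM(1)\subseteq U_0$. So $\Omega$ contains affine functions of weight $m/2$, and by Lemma~\ref{fourier} every element of $\Omega$ of weight $m/2$ is affine.

For $u\in\RM(2)$, let $B_u$ be the alternating form $B_u(a,b)=u(0)+u(a)+u(b)+u(a+b)$. If $a\neq0$ lies in its radical, then for a suitable linear function $\ell$ the derivative of $u+\ell$ in the direction $a$ is $\mathbf1$, and $u+\ell$ has weight $m/2$. Therefore
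\begin{equation}\label{nondeg}
\text{$B_u$ is non-degenerate for every $u\in\Omega$ of degree $2$.}
\end{equation}
If $U\not\subseteq\RM(2)$, then $U$ contains a function of degree $3$. Its derivative in some direction $a$ has degree $2$, lies in $U_0$, and has $a$ in the radical of its form. This contradicts \eqref{nondeg}.

\emph{Step 2: the space $\mathcal A=\{B_u\mid u\in U\}\cong U/\RM(1)$ contains a non-zero degenerate form.}
For independent $a,b\in M$ the set $\{0,a,b,a+b\}$ is not in $W$, so $B(a,b)=1$ for some $B\in\mathcal A$. Fixing $a$ gives $\dim\mathcal A\geq t-1>t/2$. For odd $t$ every form is degenerate. For even $t$ the Pfaffian is a homogeneous polynomial of degree $t/2$ on $\mathcal A$, and it has a non-trivial zero by the Chevalley--Warning theorem.

\emph{Step 3: $U_0=\RM(1)$.}
By \eqref{nondeg}, each coset of $\RM(1)$ in $\Omega\setminus\RM(1)$ consists of bent functions, so it contains a word of weight $(m-\sqrt m)/2$. By Lemma~\ref{fourier}, $H$ is transitive on these cosets. If $U_0\neq\RM(1)$, it follows that $\Omega=U_0$. Fourier inversion then gives $C=U_0^\perp$, so $C=W$ and $\Omega=U$. Now \eqref{nondeg} contradicts Step 2.

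\emph{Step 4: $|C|=2^{m-2t}$.}
For $u\in U$ put $w(B_u)=\widehat C(u)^2/|C|^2$, so that $w(0)=1$. Define
\[F(a,b)=\sum_{B\in\mathcal A}w(B)(-1)^{B(a,b)}.\]
The sum $\sum_u\widehat C(u)^2\chi_u(\gamma)$ is $2^m$ times the number of ordered pairs of codewords with sum $\gamma$. Taking $\gamma=\{0,a,b,a+b\}$ shows that $F(a,b)=0$ for independent $a,b$. Fix $a\neq0$ and sum $F(a,b)$ over $b$. Only $b=0$ and $b=a$ contribute, so the sum is $2\sum_Bw(B)$. On the other hand, by \eqref{nondeg} only $B=0$ contributes, so the sum is $2^t$. Hence $\sum_Bw(B)=2^{t-1}$. Taking $\gamma=\z$ now gives $2^{t+1}2^{t-1}|C|^2=2^m|C|$.

\emph{Step 5: $t=4$.}
Suppose that $t\geq5$. By Step 4, $|G:G_0|=|C/W|$ is a power of $2$. Hence so is $|R:R\cap G_0|$ for every normal subgroup $R$ of $G$. We find such an $R$ that is irreducible and lies in $G_0$.

If $G\leq\GaL_1(2^t)$, take $R=G\cap\GL_1(2^t)$. It has odd order, so $R\leq G_0$. It lies in no proper subfield, because $|R|\geq(2^t-1)/t>2^{t/2}-1$, so it is irreducible. Otherwise take the quasisimple group $R$ of Proposition~\ref{hering}. By \cite[Theorem~1]{Guralnick}, a non-abelian simple group with a proper subgroup of $2$-power index is $A_{2^e}$, or $\PSL_n(r)$ with $(r^n-1)/(r-1)$ a power of $2$. For $t\geq5$, $R/Z(R)$ is not such a group. So $R\cap G_0$ maps onto $R/Z(R)$, and $R\leq G_0$ because $R$ is perfect.

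By Lemma~\ref{basic} applied to $TR$, and Step 3, $R$ fixes every form in $\mathcal A$. The radicals of these forms are then $R$-invariant, contradicting Step 2.

Thus $m=16$ and $|C|=256$. Since $\mathbf1\in U_0$, all codewords have even weight, so $C$ is a $(16,256,6)$ code.
\end{proof}

\subsection{Linear groups}

Let $M$ be the point set of $\PG_{t-1}(4)$, with $t\geq3$, and represent points by row vectors. Define a linear map from $V$ to the $t^2$-dimensional $\F_2$-space of Hermitian $t\times t$ matrices by
\[\varphi(\alpha)=\sum_{\langle x\rangle\in\alpha}\bar x^{\mathsf T}x .\]
This is well defined, since $\bar\lambda\lambda=1$ for $\lambda\in\F_4^\times$. For a column vector $y$, the scalar $\bar y^{\mathsf T}\varphi(\alpha)y$ counts, modulo $2$, the points of $\alpha$ off the hyperplane $xy=0$. Hence $\ker\varphi=L^\perp=\K_t$. The row space of $\varphi(\alpha)$ lies in the span of $\alpha$, with equality if $\alpha$ is independent. The rank of $\varphi(\alpha)$ is invariant under $\PGaL_t(4)$.

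Lines, and hyperovals of planes, lie in $\K_t$. Recall that a \emph{quadrangle} (four coplanar points, no three collinear) lies in a unique hyperoval. So a triangle lies in three hyperovals. The sum of two of them is a $6$-set meeting every line of the plane evenly, and is therefore a hyperoval.

\begin{lemma}\label{herm}
The code $\K_t$ is completely transitive, with codimension $t^2$, $\delta=5$ and $\rho=t$. Its words of weight $5$ are the lines, and it is spanned by lines and hyperovals.
\end{lemma}

\begin{proof}
Every Hermitian matrix of rank $i$ is congruent to $\mathrm{diag}(1^i,0^{t-i})$. So $\varphi$ is onto, the distance from $\alpha$ to $\K_t$ is the rank of $\varphi(\alpha)$, and $\PGL_t(4)$ is transitive on the cosets at each distance. Lemma~\ref{Lperp} and the lines give $\delta=5$. Split a word of weight $5$ into a pair $\beta$ and a triple $\gamma$. Then $\varphi(\gamma)=\varphi(\beta)$ has rank $2$, so $\gamma$ is dependent and spans the line through $\beta$. Thus the word is a line.

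Let $J$ be the span of the lines and hyperovals, and suppose that $J\neq\K_t$. Choose $\alpha\in\K_t\setminus J$ of least weight and, subject to that, containing a dependent set $\gamma$ that is as small as possible. (The set $\alpha$ is itself dependent.) If $|\gamma|=3$ or $4$, then adding the line or hyperoval through $\gamma$ lowers the weight. So $\gamma$ consists of the points spanned by $e_1,\ldots,e_n$ and $e_1+\cdots+e_n$, with $e_1,\ldots,e_n$ independent and $n\geq4$. Let $h$ be the hyperoval through $e_1,e_2,e_3$ and $f=e_1+e_2+e_3$. By minimality of the weight, $h$ meets $\alpha$ only in $e_1,e_2,e_3$, and $\alpha+h$ has the same weight as $\alpha$. But $\alpha+h$ contains the smaller dependent set $f,e_4,\ldots,e_n,e_1+\cdots+e_n$, a contradiction.
\end{proof}

\begin{proposition}\label{linearCT}
Let $S=\soc(H_0)=\PSL_t(q)$ be as in (c), with $(t,q)\neq(3,4)$. Then $q=4$ and $C=\K_t$.
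\end{proposition}

\begin{proof}
By Proposition~\ref{same}, $S$ is normal in $H$. By Proposition~\ref{minimal}, $L\subseteq W^\perp$. As $L$ is a non-trivial irreducible module and $S$ acts trivially on $W^\perp/\langle C\rangle^\perp$, we get $L\subseteq\langle C\rangle^\perp$. That is, $C\subseteq L^\perp$. Since $H_0$ is not $3$-homogeneous, $\delta\leq6$. So $q\leq4$ by Lemma~\ref{Lperp}, and $t\geq4$.

Let $q=2$. Then $L^\perp$ is the Hamming code, which contains the lines but no triangle. A codeword within distance $2$ of a line would equal that line, so lines lie in $C_3$. By Lemma~\ref{quotient}, a triangle does not lie in $C_3$, and so it is contained in a unique codeword $\alpha$ of weight $5$. The Hamming code of length $7$ has no word of weight $5$, so $\alpha$ has a point outside the plane of the triangle. The stabiliser of the triangle in $S$ fixes $\alpha$, and is transitive on the $2^t-8\geq8$ points outside that plane. This is a contradiction.

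Let $q=4$. By Lemma~\ref{quotient}, the rank of $\varphi$ is constant on each $C_i$. Collinear triples have rank $2$ and triangles have rank $3$, so not all triples lie in $C_3$. Thus $\delta=5$, and $C$ contains a line by Lemma~\ref{herm}. Now
\begin{equation}\label{diff}
\alpha+\alpha^s\in W\quad\text{for all }\alpha\in\langle C\rangle\text{ and }s\in S,
\end{equation}
so $W$ contains the sum of any two lines.

A set of four independent points has rank $4$ and lies in $C_4$. Let $\gamma$ be a quadrangle, contained in the hyperoval $h$. Then $\varphi(\gamma)=\varphi(\gamma+h)$ has rank $2$, so $\gamma\notin C_4$. Hence some $\alpha\in C$ is within distance $3$ of $\gamma$. The word $\alpha+h\in\K_t$ has weight at most $5$, so it is $\z$ or a line. In both cases $h\in\langle C\rangle$.

Since $t\geq4$, the stabiliser in $S$ of a plane induces $\PGL_3(4)$ on it, and so $S$ is transitive on hyperovals. By \eqref{diff}, $W$ contains the sum of any two hyperovals. Some such sum is a hyperoval, so $W$ contains them all. By Lemma~\ref{herm}, $\K_t=W\cup(W+\ell)$ for a line $\ell\in C$. Therefore $C=\K_t$.
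\end{proof}

\subsection{The remaining groups}

\begin{lemma}\label{rest}
The group $H_0$ is not as in (b) or (e), and its socle is not $\PSL_2(9)$ with $m=10$ or $\PSL_2(17)$ with $m=18$.
\end{lemma}

\begin{proof}
In each of these cases $C$ is linear, by Proposition~\ref{reduction}, and $H=H_0$.

Suppose that (e) holds. Let $\psi(\alpha)=\sum_{Q\in\alpha}Q$, a function on $\F_2^{2t}$. Proposition~\ref{minimal}, applied to $C^\perp$, gives $C\subseteq\ker\psi$. A sum of an odd number of elements of $M$ polarises to the symplectic form $B$ and so is non-zero. Hence $C$ has even weights, $\delta\geq6$, and every triple lies in $C_3$. Fix $Q\in M$ and put $Q_a=Q+B(a,\cdot)$. Then $Q_a\in M$ if and only if $Q(a)=0$. For distinct non-zero singular vectors $a,b$ we have $\psi(\{Q,Q_a,Q_b\})=Q_{a+b}$, which lies in $M$ if and only if $B(a,b)=0$. As $t\geq3$, both values of $B(a,b)$ occur. This contradicts Lemma~\ref{quotient}.

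Suppose that (b) holds, with $m=p^f$. The non-trivial characters of the translation group form two $H$-orbits, corresponding to the squares and non-squares of $\F_m$. Since $Y^\perp$ is reducible over $\F_2$, the element $2$ is a square, so $m\equiv7\pmod8$. Moreover $C$ is a quadratic residue code of dimension $(m\pm1)/2$. If $m=23$, then $C$ is the Golay code or its even weight subcode, and $H_0=\mathrm M_{23}$, contrary to (b). So $m\geq31$. As $H$ has at most $m+1$ orbits on $V/C$,
\[2^{(m-1)/2}\leq(m+1)|H|\leq(m+1)m(m-1)f/2,\]
which is false for such $m$.

If $m=10$, then $\PSL_2(9)$ acts faithfully on $C$. So $\dim C\geq4$, and the Griesmer bound gives $m\geq11$, a contradiction. If $m=18$, then Proposition~\ref{minimal}, applied to $C$ and $C^\perp$, shows that $C$ is an extended quadratic residue $[18,9,6]$ code. This code has $102$ words of weight $6$ \cite[Chapter~16]{MS}. All triples lie in $C_3$, so each lies in the same number of these words. That number would be $102\binom63/\binom{18}3=5/2$, which is absurd.
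\end{proof}

\begin{proof}[Proof of Theorem~\ref{CT}]
The repetition code is completely transitive under $T_Y\rtimes S_m$. The other listed codes are completely transitive by Theorem~\ref{BHthm}, \cite{GP} and Lemma~\ref{herm}.

Conversely, let $C$ be completely transitive with $\delta\geq5$, and assume that $\z\in C$. Then $C$ is $2$-neighbour-transitive. If $W\subseteq Y$, apply Theorem~\ref{small}. The even weight subcode of the punctured Hadamard code is not completely transitive \cite[Lemma~4.2]{GGHP}, and the other three codes there are listed. Otherwise Hypothesis~\ref{hyp} holds and $H_0$ appears in Proposition~\ref{list}. Every group there is covered by Theorem~\ref{BHthm}, Proposition~\ref{affineCT}, Proposition~\ref{linearCT} or Lemma~\ref{rest}.
\end{proof}

\section{The code of the Hermitian unital}\label{unitalsec}

Let $r$ be an odd prime power and $f=x^{r+1}+y^{r+1}+z^{r+1}$. The points of the unital are the zeros of $f$ in $\PG_2(r^2)$, and its blocks are the sets of $r+1$ points on secant lines. The ring $\mathcal R=\overline\F_r[x,y,z]/(f)$ is a graded domain. It is integrally closed, because the surface $f=0$ is singular only at the origin. For each point $P=(a:b:c)$ of the unital, fix a tangent form $\ell_P=a^rx+b^ry+c^rz$. Distinct points give non-proportional forms. For a set $\alpha$ of points, put $\ell_\alpha=\prod_{P\in\alpha}\ell_P$.

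\begin{lemma}\label{square}
If $\alpha$ is a sum of blocks, then $\ell_\alpha$ is a square in $\mathcal R$.
\end{lemma}

\begin{proof}
The unitary group preserves $f$, permutes the forms $\ell_P$ up to scalars, and is transitive on blocks. For the block $\beta$ on the line $z=0$ we have, up to a scalar,
\[\ell_\beta=\prod_{b^{r+1}=-1}(bx+y)=x^{r+1}+y^{r+1}=-z^{r+1}\]
in $\mathcal R$. This is a square, since $r+1$ is even and every scalar is a square. So the lemma holds for blocks. As $\ell_\alpha\ell_\beta=\ell_{\alpha+\beta}\ell_{\alpha\cap\beta}^2$, the element $\ell_\alpha$ is a square in the field of fractions whenever $\alpha$ is a sum of blocks. It is then a square in $\mathcal R$, because $\mathcal R$ is integrally closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unital}]
Blocks have weight $r+1$. Suppose that $\alpha$ is a codeword with $0<|\alpha|\leq r$. By Lemma~\ref{square}, $\ell_\alpha=g^2$ in $\mathcal R$, and $g$ is homogeneous since $\mathcal R$ is a graded domain. Representing $g$ by a form of degree $|\alpha|/2$, we see that $\ell_\alpha-g^2$ is a multiple of $f$ of degree less than $r+1$. Hence $\ell_\alpha=g^2$ in the polynomial ring. This is impossible, as $\ell_\alpha$ is a product of pairwise non-proportional linear forms.
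\end{proof}

\end{document}
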